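\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Hidden symmetry of a two-species condensate driven by a quantum field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantized driving field is known to make the Josephson dynamics of a
two-species condensate asymmetric. We show that an exact nonlinear symmetry
survives at one value of the detuning, where the Rabi to Josephson transition
is a true pitchfork at finite coupling and photon number. In the quantum model
the symmetry becomes an identity between spectra at every condensate size. It
also fixes a comb of detunings, independent of the photon number, at which the
levels of the two self-trapped modes all pair with exponentially small
splittings. Finally, we obtain the atom-field entanglement entropy of the
extremal state up to a bounded error, uniformly across the transition. This
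proves, for this model, the conjecture that entanglement peaks at the classical
pitchfork.
\end{abstract}

\maketitle

\section{Introduction}

A two-species Bose-Einstein condensate under a classical resonant drive passes
from Rabi to Josephson dynamics through a pitchfork
bifurcation~\cite{Smerzi,Zibold}. If the drive is a single quantized mode, $N$
atoms are described in the rotating wave approximation by
\begin{equation}\label{eq:H}
\hat H=\delta\hat J_z+\frac{\eta}{N}\hat J_z^2
+\frac{\lambda}{\sqrt N}\left(\hat a\hat J_++\hat a^\dagger\hat J_-\right),
\end{equation}
with detuning $\delta$, atomic interaction $\eta$ and field coupling $\lambda$.
Rodr\'{\i}guez-Lara and Lee~\cite{RL} analyzed the fixed points of this model,
mainly at $\delta=0$. They found that the quantized field makes the self-trapped
modes asymmetric, and they recovered a symmetric pitchfork only for
$\eta/\lambda\to\infty$.

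Part of their motivation was a conjecture of Hines, McKenzie and
Milburn~\cite{HMM}: at a supercritical pitchfork, the parameter value that
maximizes the ground state entanglement entropy tends to the bifurcation point
in the classical limit. The evidence given in Ref.~\cite{RL} is qualitative.

The classical system has since appeared in the theory of integrable systems.
Dullin and Pelayo~\cite{DP} described its Hamiltonian Hopf bifurcation, and its
actions and joint spectrum were computed in Ref.~\cite{EHS}. Folds and cusps of a
noncompact relative were classified in Ref.~\cite{EHM}. The closest quantum
result known to us is that of Nikitchuk \emph{et al.}~\cite{Nik}. For two coupled
Kerr modes, which are equivalent to the \emph{classically} driven condensate,
they showed order by order in the coupling that many pairs of levels are resonant
at once. A hidden symmetry at integer bias is also known in the asymmetric Rabi
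model~\cite{MBB}.

Here we show that the quantized field displaces and deforms the symmetry but does
not destroy it. We first classify the fixed points at arbitrary detuning and find
an exact pitchfork at finite parameters. We then construct the symmetry that
exchanges the self-trapped modes. Next we derive its consequences for the
spectrum, throughout the Josephson regime and without expanding in the coupling.
Last, we prove the entanglement conjecture for this model, with a rate of
convergence.

\section{Model}

The excitation number $M=\hat a^\dagger\hat a+\hat J_z+N/2$ is conserved. As in
Ref.~\cite{RL}, we use the ratios
\[
\Delta=\delta/\lambda,\qquad \Lambda=\eta/\lambda,\qquad k=2M/N-1 .
\]
Changing the signs of $\delta$, $\eta$ and $\hat a$ reverses $\hat H$, so we take
$\lambda>0$ and $\Lambda\ge0$. The highest state of a sector is then the ground
state of that sector for the attractive condensate.

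In the basis with $m$ excited atoms and $M-m$ photons, the operator
$\hat h=2\hat H/(N\lambda)$ is tridiagonal. With $z_m=2m/N-1$, its diagonal
entries are $\Delta z_m+\Lambda z_m^2/2$, and $m$ is coupled to $m+1$ by
\begin{equation}\label{eq:u}
u_m=2N^{-3/2}\left[(m+1)(N-m)(M-m)\right]^{1/2}.
\end{equation}
The mean-field limit is the Hamiltonian of Ref.~\cite{RL},
\begin{equation}\label{eq:mf}
\begin{split}
H&=\Delta z+\tfrac12\Lambda z^2+f(z)\cos\Phi,\\
f(z)&=\left[2(1-z^2)(k-z)\right]^{1/2}.
\end{split}
\end{equation}
With time in units of $1/\lambda$, the motion obeys $\dot z=-\partial_\Phi H$ and
$\dot\Phi=\partial_zH$.

Equation~\eqref{eq:u} is symmetric in $N$ and $M$ up to a factor, a known property
of the Tavis-Cummings coupling~\cite{DM}. For $-1<k<1$, put $\kappa=(1+k)/2$ and
$1+z=\kappa(1+z')$. Up to an additive constant, $H$ and $\hat h$ become
$\kappa^{3/2}$ times those of the model with $N'=M$, $M'=N$ and
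\begin{equation}\label{eq:swap}
k'=\frac{3-k}{1+k},\quad \Lambda'=\sqrt\kappa\,\Lambda,\quad
\Delta'=\frac{\Delta-(1-\kappa)\Lambda}{\sqrt\kappa}.
\end{equation}
Since $k'>1$, we assume $k>1$ from now on. The results carry over to $|k|<1$ in
the primed parameters. The singular value $k=1$, where the Hopf bifurcation of
Ref.~\cite{DP} occurs, is not considered.

For $k>1$ the phase space is the smooth sphere $X^2+Y^2=f(z)^2$, $|z|\le1$, where
$X+iY=fe^{i\Phi}$. Near a pole $H=\mathrm{const}+X+O(X^2+Y^2)$, so the poles are
not fixed points.

\section{Fixed points}

All fixed points have $\Phi=0$ or $\pi$. Define
\begin{equation}\label{eq:crit}
\Lambda_c=\left(k+\sqrt{k^2-1}\right)^{1/2},\qquad z_c=\Lambda_c^{-2},
\end{equation}
and let $U(z)=H(z,0)$ and $D(z)=-f'(z)-\Lambda z$.

\medskip\noindent\textbf{Result 1.} \emph{There is exactly one fixed point with
$\Phi=\pi$, the minimum of $H$. For $\Lambda\le\Lambda_c$ there is exactly one
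with $\Phi=0$. For $\Lambda>\Lambda_c$ the equation $-f''=\Lambda$ has two roots
$\zeta_1<\zeta_2$ in $(-1,1)$. In the Josephson regime
\begin{equation}\label{eq:J}
D(\zeta_2)<\Delta<D(\zeta_1),
\end{equation}
the fixed points with $\Phi=0$ are two maxima and a saddle, $z_-<z_s<z_+$. Outside
the closed interval there is only one. The interval contains $\Delta=1/\Lambda$.
Every bifurcation is a saddle-center bifurcation, except at
$(\Delta,\Lambda)=(1/\Lambda_c,\Lambda_c)$. Along $\Delta\Lambda=1$ this point is
a supercritical pitchfork, with}
\begin{equation}\label{eq:zpm}
z_\pm=\frac{1\pm\sqrt{\Lambda^4-2k\Lambda^2+1}}{\Lambda^2}.
\end{equation}

To prove this, continue $f$ to the plane cut along
$\mathcal C=(-\infty,-1]\cup[1,k]$. Its boundary values from above are $i|f|$ on
the first cut and $-i|f|$ on the second, and it grows like $|z|^{3/2}$. Cauchy's
formula gives
\begin{equation}\label{eq:cauchy}
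-f''(z)=\frac2\pi\int_{\mathcal C}\frac{|f(x)|}{|x-z|^3}\,dx,\qquad -1<z<1 .
\end{equation}
Hence $f''<0$ and $f''''<0$.

Next let $r=[2(k-z)/(1-z^2)]^{1/2}$. Differentiation yields
$r'=(zr^2-1)/[r(1-z^2)]$ and
\begin{equation}\label{eq:r}
-f'=rz+\frac1r,\qquad -f''=r+\frac{(1-z^2)\,r'^2}{r}.
\end{equation}
The function $r$ diverges at $z=\pm1$. Its only critical point solves
$z^2-2kz+1=0$, so it is $z_c$, and $r(z_c)=\Lambda_c$. Thus $-f''$ is strictly
convex, diverges at both ends, and has its minimum $\Lambda_c$ at $z_c$.

At $\Phi=\pi$ the fixed points are the zeros of $\Delta+\Lambda z-f'$, which
increases strictly from $-\infty$ to $\infty$. At $\Phi=0$ they solve
$D(z)=\Delta$. The function $D$ also runs from $-\infty$ to $\infty$, and it
decreases only on $(\zeta_1,\zeta_2)$. The Hessian of $H$ at such a point is
$\mathrm{diag}(-D',-f)$. This gives the number and type of the fixed points. A
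degenerate fixed point is a fold unless $f'''=0$. That forces $z=z_c$,
$\Lambda=\Lambda_c$ and $\Delta=D(z_c)=1/\Lambda_c$.

For $\Delta\Lambda=1$, Eq.~\eqref{eq:r} gives the factorization
\[
U'=(\Lambda-r)\left(z-\frac1{\Lambda r}\right).
\]
The second factor defines a smooth branch through $(z_c,\Lambda_c)$. The first
gives the two branches of Eq.~\eqref{eq:zpm} for $\Lambda>\Lambda_c$. Both are
global maxima, because on this line
\begin{equation}\label{eq:square}
H=E_{\max}-\left|\sqrt{\tfrac{\Lambda}{2}(1-z^2)}
-\sqrt{\tfrac{k-z}{\Lambda}}\,e^{i\Phi}\right|^2 ,
\end{equation}
with $E_{\max}=\Lambda/2+k/\Lambda$. This proves Result 1.

\section{Symmetric quantum driving, $\Delta\Lambda=1$}

In the Josephson regime, write $E_\pm=U(z_\pm)$ and $E_s=U(z_s)$. Each energy in
the window
\begin{equation}\label{eq:window}
E_s<E<\min(E_+,E_-)
\end{equation}
carries two self-trapped orbits. Let $T_\pm$ be their periods, and
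$\mathcal A_\pm$ the areas $\int dz\,d\Phi$ that they enclose around $z_\pm$.

\medskip\noindent\textbf{Result 2.} \emph{Throughout the Josephson regime and the
window~\eqref{eq:window},
\begin{equation}\label{eq:area}
T_+=T_-,\qquad \mathcal A_+-\mathcal A_-=4\pi\,\frac{\Delta\Lambda-1}{\Lambda^2}.
\end{equation}
There is a real-analytic canonical involution of the whole phase space that
preserves $H$ and exchanges the two maxima if and only if $\Delta\Lambda=1$.}

\medskip
Since $Y=\dot z$, the phase space in the coordinates $(E,z,Y)$ is the surface
\begin{equation}\label{eq:Q}
Y^2=Q_E(z)\equiv f^2-\left(E-\Delta z-\tfrac12\Lambda z^2\right)^2,
\end{equation}
with area form $dE\wedge dz/Y$. The quartic $Q_E$ is negative just outside
$[-1,1]$, and its multiple roots in $[-1,1]$ are the fixed points of energy $E$.
In the window it has simple roots $z_1<z_2<z_3<z_4$, and the two orbits project
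onto $[z_1,z_2]$ and $[z_3,z_4]$.

We use the classical contour argument for elliptic integrals. Cut the plane along
these two intervals and take $\sqrt{-Q_E}\sim\Lambda z^2/2$ at infinity. Its
boundary values have opposite signs on the two cuts. Shrinking a large circle onto
the cuts in $\oint z^jdz/\sqrt{-Q_E}$, for $j=0,1$, gives
\[
T_+-T_-=0,\qquad \oint_+z\,dt-\oint_-z\,dt=\frac{4\pi}{\Lambda}.
\]
Now $\partial_E\mathcal A_\pm=-T_\pm$ and
$\partial_\Delta\mathcal A_\pm=\oint_\pm z\,dt$. So
$\mathcal A_+-\mathcal A_--4\pi\Delta/\Lambda$ is constant on the connected set of
pairs $(\Delta,E)$ that satisfy Eqs.~\eqref{eq:J} and \eqref{eq:window}. At
$\Delta=1/\Lambda$ both areas vanish as $E\to E_{\max}$. This proves
Eq.~\eqref{eq:area}.

A symmetry that exchanges the maxima requires $E_+=E_-$. Since
$\partial_\Delta(E_+-E_-)=z_+-z_->0$, this happens only at $\Delta=1/\Lambda$. We
now construct the symmetry there.

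For $E_{\min}<E<E_{\max}$, let $z_1$ and $z_4$ be the smallest and largest roots
of $Q_E$ in $[-1,1]$. They are simple, because the only possible multiple root is
the saddle, and $Q_{E_s}$ is positive on both sides of it. Factor
\[
Q_E=-\tfrac14\Lambda^2AB,\qquad A=(z-z_1)(z-z_4).
\]
The monic quadratic $B$ is positive at $z_1$ and $z_4$. This remains true at
$E_{\min}$, where $z_1=z_4$, because the minimum is nondegenerate. So $A$ and $B$
are coprime, and therefore analytic in $E$, on $[E_{\min},E_{\max})$. In
particular they are analytic across the separatrix. Define $b_0,b_1,b_2$ and $g_E$
by
\begin{gather}
\frac{A(z)B(w)-A(w)B(z)}{z-w}=b_2zw+b_1(z+w)+b_0,\nonumber\\
g_E(z)=-\frac{b_1z+b_0}{b_2z+b_1}.\label{eq:g}
\end{gather}
Substitution shows that $b_1^2-b_0b_2=B(z_1)B(z_4)>0$ and
\[
A\circ g_E=-g_E'A,\qquad B\circ g_E=-g_E'B .
\]
Thus $g_E$ is an orientation-reversing involution of the projective line that
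exchanges $z_1$ and $z_4$. It therefore maps $[z_1,z_4]$ onto itself. Also
$Q_E\circ g_E=g_E'^2Q_E$. It follows that
\begin{equation}\label{eq:sigma}
\sigma(E,z,Y)=\bigl(E,\;g_E(z),\;g_E'(z)\,Y\bigr)
\end{equation}
is an analytic involution for $E<E_{\max}$, and that it preserves $H$ and
$dE\wedge dz/Y$.

It remains to include the two maxima. Put $E=E_{\max}-\epsilon^2$. The maxima are
nondegenerate, so $z_1$ and $z_4$ are analytic in $\epsilon$ with nonzero
derivatives at $0$. The change $\epsilon\to-\epsilon$ turns them into $z_2$ and
$z_3$, and so exchanges $A$ and $B$. Hence $A+B$ and $(A-B)/\epsilon$ are analytic
in $E$. At $\epsilon=0$ the first is $2(z-z_-)(z-z_+)$, and the second vanishes at
neither $z_-$ nor $z_+$, so they are coprime. The map $g_E$ depends only on the
linear span of $A$ and $B$. It therefore extends analytically to $E_{\max}$, where
it exchanges $z_+$ and $z_-$. This proves Result 2.

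For a classical resonant drive the quartic is even, and Eq.~\eqref{eq:g} is the
usual reflection $z\to-z$. The quantized field turns this reflection into an
energy-dependent M\"obius map.

\section{Quantum spectrum}

For $\eta>0$, measure the detuning from the symmetric line by
\begin{equation}\label{eq:ell}
\delta=\frac{\lambda^2}{\eta}+\ell\,\frac{\eta}{N},
\qquad\text{that is,}\qquad \ell=N\,\frac{\Delta\Lambda-1}{\Lambda^2}.
\end{equation}
From here on, $c$ and $C$ denote positive constants independent of $N$.

\medskip\noindent\textbf{Result 3.} \emph{(a) Let $\ell$ be an integer, with
$M\ge N$ and $M+\ell\ge N$. For every $N$, the Hamiltonian has exactly the same
spectrum at $(\ell,M)$ as at $(-\ell,M+\ell)$.}

\emph{(b) Let $(\Delta,\Lambda,k,E)$ range over a compact subset of the region
given by Eqs.~\eqref{eq:J} and \eqref{eq:window}. Let $d$ be the distance from
$\ell$ to the nearest integer. For large $N$, if $E$ is an eigenvalue of $\hat h$,
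its distance $s$ to the nearest other eigenvalue satisfies}
\begin{equation}\label{eq:gap}
c\,\frac dN-e^{-cN}\le s\le C\,\frac dN+e^{-cN}.
\end{equation}

So all these levels form tunneling doublets when $\ell$ is an integer, and none do
when $\ell$ stays away from the integers.

Put $\gamma=N/\Lambda^2$ and $\nu=M-N$, and label the basis by $j=N-m$. The matrix
$N\hat H/\eta$ has diagonal entries $(N/2-j)^2+(\gamma+\ell)(N/2-j)$. The product
of the two entries linking $j$ and $j+1$ is $\gamma(j+1)(N-j)(j+1+\nu)$. These data
determine the characteristic polynomial. They are also the data of the operator
\begin{equation}\label{eq:K}
\begin{split}
K={}&p\,\partial_v^2+\left[1+\nu+(1-N-\ell)v-\gamma p\right]\partial_v\\
&+\gamma N\left(v+\tfrac12\right)+\tfrac14N^2+\tfrac12\ell N,
\end{split}
\end{equation}
where $p=v(1+v)$, acting on the monomials $v^j$ with $0\le j\le N$. Such
quasi-exactly solvable forms are familiar for Tavis-Cummings models~\cite{MNNP}.

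The substitution $v\to-1-v$ and the relabeling $j\to N-j$ both preserve the
characteristic polynomial. They act on the parameters, respectively, as
\begin{align*}
(\gamma,\ell,\nu)&\to(-\gamma,\;\ell,\;-1-\nu-N-\ell),\\
(\gamma,\ell,\nu)&\to(-\gamma,\;-\ell,\;-1-\nu-N).
\end{align*}
The first followed by the second gives $(\gamma,-\ell,\nu+\ell)$. This proves
part (a).

For part (b) we turn $K$ into a double-well problem and compare the two wells by
residues.

\emph{The double well.} Let $\mu=M+\ell+1$. On $v>0$, $K$ is a Sturm-Liouville
operator with weight $\rho=v^\nu(1+v)^{-\mu}e^{-\gamma v}$. For
$y=(p\rho)^{1/2}\psi$ and $\varepsilon=N^2E/(2\Lambda)$, the equation
$K\psi=\varepsilon\psi$ becomes $y''=Ry$, where
\begin{equation}\label{eq:R}
\begin{split}
R={}&\frac{\gamma^2}{4}+\frac{\nu^2-1}{4v^2}+\frac{\mu^2-1}{4(1+v)^2}\\
&+\frac{\varepsilon-\varepsilon_0-\frac12\gamma(N+1-\ell)v}{p}
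\end{split}
\end{equation}
and $2\varepsilon_0=N^2/2+(\gamma+\ell)N+(1+\nu)(\gamma+\mu-1)$. The Liouville
substitution $v=\sinh^2(x/2)$ makes this a Schr\"odinger equation whose potential
is confining at both ends.

The $N+1$ polynomial eigenfunctions are square integrable and have at most $N$
zeros each. By the oscillation theorem they give the $N+1$ highest eigenvalues of
$K$. The lowest eigenvalue of $\hat h$ does not exceed any diagonal entry, so it
is at most $E_s-f(z_s)+O(1/N)$. Hence $\hat h$ and the Sturm-Liouville problem have
the same levels in the window.

At fixed $\Delta,\Lambda,k,E$ we have $R=N^2R_0+NR_1+R_2$. Replacing
$v\partial_v$ by $N(1-z)/2$, the leading symbol of $2\Lambda K/N^2$ is
\[
\mathcal H(z,v)=\Delta z+\frac{\Lambda z^2}{2}+\frac{v(1+z)}{\Lambda}
+\frac{\Lambda(1-z)(k-z)}{2v}.
\]
Completing the square gives $2\Lambda pR_0=E-V(v)$, where
$V(v)=\min_{z\in\mathbb R}\mathcal H$. For $|z|<1$, the minimum of $\mathcal H$ over
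$v>0$ is $U(z)$. It is attained at
$v(z)=\Lambda[(1-z)(k-z)/(2+2z)]^{1/2}$, which decreases with $z$. A critical point
of $U$ thus gives a critical point of $\mathcal H$, and $V(v(z))=U(z)$ at
$z=z_+,z_s,z_-$.

Consequently the quartic $\Pi=p^2R_0$ has signs $+,-,+,-,+$ at
$0,v(z_+),v(z_s),v(z_-),\infty$. Its four roots are simple and positive, and they
bound two wells, $I_+$ on the left and $I_-$ on the right. In particular
$\Pi(-1)=(M+\ell)^2/(4N^2)$ is not zero. The interval~\eqref{eq:J} contains the
point $\ell=0$, so by continuity $M+\ell>0$ throughout it.

\emph{Residues.} Cut the plane along $I_\pm$. Take $\sqrt{R_0}=\sqrt\Pi/p$, with
$\sqrt\Pi$ negative between the wells and positive on the rest of the real axis.
The Riccati equation $P'+P^2=R$ has two formal solutions,
\[
P^\pm=\pm N\sqrt{R_0}+\sum_{j\ge0}N^{-j}P^\pm_j .
\]
Their half difference $W=(P^+-P^-)/2$ satisfies $P^\pm=\pm W-W'/(2W)$. Following
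Dunham~\cite{Dunham}, define
\[
F_\pm(E)=\pm\frac1{2\pi i}\oint_{I_\pm}W\,dv
=\frac12+\frac1{2\pi i}\oint_{I_\pm}P^\pm dv .
\]
The leading terms are $(N/\pi)\int_{I_\pm}|R_0|^{1/2}dv$.

By induction, each $P_j^\pm$ is holomorphic off the cuts, including at infinity,
except for at most simple poles at $0$ and $-1$. Inserting Laurent series into the
Riccati equation gives, to all orders, the residues $(1\pm\nu)/2$ at $0$ and
$(1\mp\mu)/2$ at $-1$ for $P^\pm$. In the same way,
\[
W=\frac\gamma2-\frac{N+1-\ell}{2v}+O(v^{-2}),\qquad v\to\infty .
\]
The residue theorem now gives, term by term in $1/N$,
\begin{equation}\label{eq:F}
F_+-F_-=-\frac{N+1-\ell}{2}-\frac\nu2+\frac\mu2=\ell .
\end{equation}
The area law in Eq.~\eqref{eq:area} therefore has no quantum correction at any
order.

\emph{Exponential accuracy.} We use three standard facts, working in a small
energy interval inside the window.
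\begin{enumerate}
\item[(i)] The levels correspond one to one, with error $O(e^{-cN})$, to those of
the two Dirichlet problems on fixed neighborhoods of the wells~\cite{HS}.
\item[(ii)] The Dirichlet levels of each well are labeled by consecutive integers
$n$, and the first two terms of $F_\pm$ equal $n+\frac12+o(1)$ at level $n$. This
is the Bohr-Sommerfeld rule~\cite{Fed}.
\item[(iii)] On compact sets that avoid the zeros and poles of $R_0$, one has
$|P_j^\pm|\le C^{j+1}j!$~\cite{KT}.
\end{enumerate}
Truncate all series at $j=\lfloor c_0N\rfloor$, with $c_0$ small. By (iii), the
truncated $P^\pm$ solve the Riccati equation up to $O(e^{-cN})$.
Equation~\eqref{eq:F} remains exact, and $cN\le-\partial_EF_\pm\le CN$.

Let $y$ be a Dirichlet eigenfunction for $I_+$, and put
$w=(y'-P^+y)/(y'-P^-y)$. Then $w=1$ at both Dirichlet ends, and
\begin{equation}\label{eq:w}
w'=-(P^+-P^-)\,w+O(e^{-cN})\,(1+|w|^2).
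\end{equation}
The function $\mathrm{Re}\int\sqrt{R_0}\,dv$ increases from either end toward the
well. It is constant on the well, and larger just above and below it. So there is
a thin loop around $I_+$ made of four arcs, each starting on the real axis, along
which this function increases strictly. Integrating Eq.~\eqref{eq:w} from the ends
and along these arcs gives $w=O(e^{-cN})$ on the loop. Hence
$y'/y=P^++O(e^{-cN})$ there. The argument principle and (ii) yield
$F_+=n+\frac12+O(e^{-cN})$. The same argument applies to $I_-$, with $P^+$ and
$P^-$ exchanged.

By (i) and Eq.~\eqref{eq:F}, the levels of $\hat h$ are, up to $O(e^{-cN})$, the
solutions of
\[
F_+(E)\in\mathbb Z+\tfrac12\quad\text{and of}\quad
F_+(E)\in\mathbb Z+\tfrac12+\ell ,
\]
with the two families counted separately. The bounds on $\partial_EF_+$ give
Eq.~\eqref{eq:gap}. This proves Result 3.

\section{Entanglement}

Let $\psi_m$ be the normalized highest eigenvector of $\hat h$. The basis of
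Eq.~\eqref{eq:u} is a Schmidt basis, so the entropy of entanglement between atoms
and field is $S=-\sum_m\psi_m^2\ln\psi_m^2$. Measure the distance to the pitchfork
by
\[
\xi=|\Lambda-\Lambda_c|+|\Delta\Lambda-1|^{2/3}.
\]

\noindent\textbf{Result 4.} \emph{Uniformly on compact sets of
$(\Delta,\Lambda,k)$ with $k>1$,}
\begin{equation}\label{eq:S}
S=\tfrac12\ln N-\tfrac14\ln\left(\xi+N^{-2/3}\right)+O(1).
\end{equation}

Thus $S=\frac23\ln N+O(1)$ at the pitchfork, and $S=\frac12\ln N+O(1)$ at every
other point. If $S$ is maximized over a compact set of $(\Delta,\Lambda)$ that
contains the pitchfork, every maximizer obeys
\[
\Lambda=\Lambda_c+O(N^{-2/3}),\qquad \Delta\Lambda=1+O(N^{-1}).
\]
This is the conjecture of Ref.~\cite{HMM} for the sector ground state of the
attractive condensate. The scale $N^{-2/3}$ is the one familiar from finite-size
scaling in the Lipkin-Meshkov-Glick model~\cite{DV}.

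In the proof, $a\asymp b$ means $ca\le b\le Ca$. For a real vector $\phi$,
\[
\langle\phi,\hat h\phi\rangle=\sum_mU_N(z_m)\phi_m^2
-\sum_mu_m(\phi_{m+1}-\phi_m)^2 ,
\]
where $U_N(z_m)=\Delta z_m+\Lambda z_m^2/2+u_m+u_{m-1}$. Use Eq.~\eqref{eq:u} to
define $U_N$ on all of $[-1,1]$. Then $U_N\to U$ uniformly. On compact subintervals
of $(-1,1)$, $U_N-U$ and each of its derivatives are $O(1/N)$.

Let $z_*$ maximize $U_N$, and put $G=U_N(z_*)-U_N$. Since $f'$ diverges at the
poles, we can fix a compact interval $I\subset(-1,1)$ with three properties: $z_*$
and $z_c$ stay away from its ends, $G\ge c$ outside it, and the outward slope of $G$
at its ends is as large as we wish. On $I$ we have $u_m\asymp1$ and, by
Eq.~\eqref{eq:cauchy}, $G''''\asymp1$.

\emph{Shape of the potential.} Write $G(z_*+x)=x^2q(x)$, where
$q(x)=\int_0^1(1-t)G''(z_*+tx)\,dt$. Then $q\ge0$ and $q''\asymp1$. By the choice of
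$I$, $q$ has an interior minimum $x_0$, so $q(x)\asymp q(x_0)+(x-x_0)^2$. Put
$\omega^2=q(0)$. It follows that $|x_0|\le C\omega$ and
$q(x)+x^2\asymp\omega^2+x^2$. With $\tilde x=\min(|x|,|x-x_0|)$, we have both
$G\ge\tilde x^2q$ and $G\ge c\tilde x^2x^2$. Therefore, on $I$,
\begin{equation}\label{eq:G}
c\,\tilde x^2(\omega^2+\tilde x^2)\le G\le C\,x^2(\omega^2+x^2).
\end{equation}

\emph{Relation between $\omega$ and $\xi$.} Let
$\tau=|G'|^{1/3}+|G''|^{1/2}+|G'''|$. Taylor's theorem gives
$\tau(z')\le C[\tau(z)+|z-z'|]$ on $I$. Since $G'''(z_*)=6q'(0)=O(\omega)$, we have
$\tau(z_*)\asymp\omega$. Since $G'''(z_c)=O(1/N)$ and $G''''\ge c$, we also have
$|z_*-z_c|\le C(\omega+1/N)$. Conversely, expanding $G'(z_*)=0$ about $z_c$ gives
$|z_*-z_c|\le C\tau(z_c)$. Hence
\[
\omega+N^{-1/3}\asymp\tau(z_c)+N^{-1/3}.
\]
By Eq.~\eqref{eq:r}, $U''(z_c)=\Lambda-\Lambda_c$ and
\[
\Lambda U'(z_c)=\Delta\Lambda-1+(\Lambda/\Lambda_c-1)^2 .
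\]
So $|U'(z_c)|^{2/3}+|U''(z_c)|\asymp\xi$, and
\begin{equation}\label{eq:Omega}
\Omega^2\equiv\omega^2+N^{-2/3}\asymp\xi+N^{-2/3}.
\end{equation}

\emph{Entropy bounds.} Put $L=(N/\Omega)^{1/2}$ and $\beta=L/N$. Then
$c\sqrt N\le L\le N^{2/3}$ and $\beta^2(\omega^2+\beta^2)\asymp L^{-2}$. Take a
tent-shaped trial vector, centered at $z_*$ and $L$ sites wide. The variational
principle and Eq.~\eqref{eq:G} give
\begin{equation}\label{eq:var}
\sum_mG(z_m)\psi_m^2+\sum_mu_m(\psi_{m+1}-\psi_m)^2\le CL^{-2}.
\end{equation}
For $\tilde x\ge\beta$, Eq.~\eqref{eq:G} gives $L^2G\ge c(\tilde x/\beta)^2$. Hence
$Z=\sum_me^{-L^2G(z_m)}\le CL$. The Gibbs inequality yields
\[
S\le L^2\sum_mG(z_m)\psi_m^2+\ln Z\le\ln L+C .
\]
Outside $I$, Eq.~\eqref{eq:var} gives $\psi_m^2\le CL^{-2}$. Inside $I$, some site
has $\psi_m^2\le C/N$. By Eq.~\eqref{eq:var} and the Cauchy-Schwarz inequality, the
total variation of $\psi_m^2$ over $I$ is at most $C/L$. So $\psi_m^2\le C/L$ for
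all $m$, and $S\ge\ln L-C$. Together with Eq.~\eqref{eq:Omega}, the two bounds
prove Result 4.

\section{Discussion}

These results account for the resonant dynamics found in Ref.~\cite{RL}. At
$\Delta=0$ and $k>1$, two self-trapped orbits of equal energy have equal periods,
and their areas differ by exactly $4\pi/\Lambda^2$. The resonant transition is a
saddle-center bifurcation at every finite coupling. The apparent pitchfork at
$\Lambda=5000$ and $k\approx\Lambda^2/2$ lies next to an exact one, at
$\Delta=1/5000$ and $k=(\Lambda^2+\Lambda^{-2})/2$. By Eq.~\eqref{eq:S}, the
resonant transition at fixed $k$ produces no entropy peak that grows with $N$.

The symmetry condition $\delta\eta=\lambda^2$ does not involve the photon number.
It therefore holds at once in all sectors with $M>N$. The comb of
Eq.~\eqref{eq:ell} is shared by the sectors with $M<N$ as well, because
Eq.~\eqref{eq:swap} changes $\ell$ by the integer $M-N$. Photon number fluctuations
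thus do not shift the tunneling resonances.

All statements concern the rotating wave Hamiltonian~\eqref{eq:H}. Result 3(b)
excludes the edges of the energy window. Result 4 settles the entanglement
conjecture for this model at fixed excitation number, and not for general
bipartite systems.

\section{Conclusion}

A two-species condensate driven by a quantum field has an exact symmetry between
its self-trapped modes. When there are more excitations than atoms, the symmetry
holds at $\delta=\lambda^2/\eta$, and it is broken spontaneously through a
pitchfork at $(\eta/\lambda)^2=k+\sqrt{k^2-1}$. At other detunings the difference
between the actions of the two modes is fixed by a single number $\ell$, which does
not depend on the energy and has no quantum corrections. Integer values of $\ell$
give exactly mirrored spectra and simultaneous tunneling doublets. The atom-field
entanglement of the extremal state is largest at the pitchfork, where it grows as
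$\frac23\ln N$.

\end{document}
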